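# Asymptotic solutions between lower and upper solutions: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ureña proved that the minimal periodic solution between ordered lower and upper solutions of $-u''=f(t,u,u')$ is the limit, in the past and in the future, of solutions starting at any position between it and the lower solution. We give a short, self-contained proof under the same hypotheses. We take the lower envelope of all entire solutions in the strip and construct a half-trajectory below it. Any limit of translates of this half-trajectory is an entire solution below the envelope, so it equals the envelope. The argument also shows that *every* half-trajectory between the lower solution and the minimal periodic solution is asymptotic to the latter.

## 1. The theorem and its background

Let $f:\mathbb R^3\to\mathbb R$ be continuous and $T$-periodic in its first variable, and consider
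$$-u''=f(t,u,u').\tag{1}$$
Solutions are of class $C^2$. Uniqueness for initial value problems is not assumed.

A *lower solution* is a Lipschitz function $z:\mathbb R\to\mathbb R$ with $-z''\le f(t,z,z')$ in the sense of distributions. An *upper solution* satisfies the reverse inequality. Throughout, $\alpha\le\beta$ are $T$-periodic lower and upper solutions, and we assume the Nagumo condition:

**[N]** There is a continuous $\varphi:[0,\infty)\to(0,\infty)$ such that $|f(t,x,v)|\le\varphi(|v|)$ whenever $\alpha(t)\le x\le\beta(t)$, and
$$\int_0^\infty\frac{v\,dv}{\varphi(v)}>\max\beta-\min\alpha .$$

A function $u$ is *confined* if $\alpha\le u\le\beta$ on its domain, and *entire* if its domain is $\mathbb R$. A solution $u$ on $[0,\infty)$ or $(-\infty,0]$ is *asymptotic* to $w$ if $u-w$ and $u'-w'$ tend to $0$ as $|t|\to\infty$.

**Theorem 1.**

**(a)** *There is a least confined entire solution $w$, and it is $T$-periodic. In particular, $w$ is the minimal $T$-periodic solution $x_{\min}$ between $\alpha$ and $\beta$.*

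**(b)** *For every $c\in[\alpha(0),w(0)]$ there are solutions $u_l$ on $(-\infty,0]$ and $u_r$ on $[0,\infty)$ which lie between $\alpha$ and $w$ and satisfy $u_l(0)=u_r(0)=c$.*

**(c)** *Every solution on $[0,\infty)$ or $(-\infty,0]$ which lies between $\alpha$ and $w$ is asymptotic to $w$.*

Replacing $u$ by $-u$ gives the mirror statement for $\beta$ and the maximal periodic solution.

### Previous results

The existence of a periodic solution between $\alpha$ and $\beta$ goes back to Knobloch [5]; see [3] for the general theory, including extremal solutions. Dancer and Ortega [2] used a fixed point index to show that some periodic solution between strict lower and upper solutions is unstable, provided there are only finitely many.

The main theorem of Ureña [8, Theorem 3.1] is the following. Under the hypotheses above, if $\alpha$ is not a solution, then for each $c\in[\alpha(0),x_{\min}(0))$ there are solutions $u_l,u_r$ as in (b) which are asymptotic to $x_{\min}$. Theorem 1 contains this statement.

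Later, Fonda and Toader [4] treated planar systems, obtaining solutions bounded in the future by Ważewski's method and periodic solutions by Massera's theorem. For Ureña's theorem itself, I know of no earlier proof simpler than the original.

### What is new

The contribution is the proof, together with the word "every" in (c).

In [8], convergence comes from monotonicity of the sequence $u(t+nT)$. Producing a solution with that property takes the following steps.

1. The existence theorem for the periodic problem is proved, and then the existence of $x_{\min}$, using Zorn's lemma (Propositions 2.1 and 2.2).
2. Dirichlet problems have maximal solutions, and maximality passes to subintervals (Propositions 2.4 and 2.5).
3. Two crossing arguments give monotonicity under time shifts and in the length of the interval (Phases 1a and 1b).
4. A new lower solution with corners is built for each initial position $c>\alpha(0)$ (Phase 2a).

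All four steps are absent here. No special solution has to be selected, so it suffices to take an arbitrary solution of one truncated Dirichlet problem. The existence of $x_{\min}$ comes out as a conclusion. The tools we keep are all needed in [8] as well: Nagumo's estimate, a second derivative test, the Arzelà–Ascoli theorem and Schauder's theorem. We prove the first two below.

These tools are classical. The derivative estimate is Nagumo's [6], and truncation is the standard device of the subject [3]. Taking an envelope is Perron's idea, and we test it by touching, as in the theory of viscosity solutions [1]. Bounded solutions on unbounded intervals have been studied at least since Opial [7], and I claim no novelty for (a) or (b) taken by themselves.

Sections 2 and 3 contain the whole proof. Section 4 derives instability and Ureña's second theorem, on neighboring periodic solutions.

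## 2. Two elementary lemmas

By [N] we can fix $0<\varepsilon<K$ such that $\alpha$ and $\beta$ are $K$-Lipschitz and
$$\int_\varepsilon^K\frac{v\,dv}{\varphi(v)}>\max\beta-\min\alpha.\tag{2}$$

**Lemma 2 (Nagumo's estimate).** *Let $u$ be a confined $C^2$ function on an interval, satisfying (1) wherever $|u'|\le K$. Suppose that the interval is unbounded, or that $u'$ vanishes somewhere. Then $|u'|<K$ everywhere.*

*Proof.* In both cases $|u'|<\varepsilon$ somewhere, in the first case because $u$ is bounded. If the conclusion fails, there is a compact interval $J$ on which $\varepsilon\le|u'|\le K$, with $|u'|=\varepsilon$ at one end and $|u'|=K$ at the other. On $J$ the function $u$ is monotone and $|u''|\le\varphi(|u'|)$. Hence
$$\int_\varepsilon^K\frac{v\,dv}{\varphi(v)}=\left|\int_J\frac{u'u''}{\varphi(|u'|)}\,dt\right|\le\int_J|u'|\,dt\le\max\beta-\min\alpha,$$
contrary to (2). ∎

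For confined solutions with $|u'|\le K$, equation (1) bounds $u''$ uniformly. The Arzelà–Ascoli theorem, followed by passage to the limit in (1), therefore gives:

**(C)** *Let $u_n$ be confined solutions with $|u_n'|\le K$. Suppose that each compact subset of an interval $I$ lies in the domain of $u_n$ for all large $n$. Then a subsequence converges in $C^2_{\rm loc}(I)$ to a confined solution on $I$.*

The next lemma is immediate when $z$ is $C^2$. It needs a proof only because $\alpha$ and $\beta$ are merely Lipschitz.

**Lemma 3 (second derivative test).** *Let $z$ be $K$-Lipschitz and let $u$ be $C^2$ near $s$.*

*(i) If $z$ is an upper solution and $u-z$ has a local maximum at $s$, then $|u'(s)|\le K$ and $-u''(s)\ge f(s,z(s),u'(s))$.*

*(ii) If $z$ is a lower solution and $u-z$ has a local minimum at $s$, then $|u'(s)|\le K$ and $-u''(s)\le f(s,z(s),u'(s))$.*

*Proof.* (i) Put $h=u-z$ and $q=u''+f(t,z,z')$. Near $s$, the function $q$ is bounded and $h''\ge q$ in distributions. So $h+Ct^2$ is convex near $s$ for large $C$. Consequently $h$ has one-sided derivatives $h'_-(s)\le h'_+(s)$, and they are the one-sided limits of $h'$ at $s$, taken along the points of differentiability.

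At a maximum, $h'_-(s)\ge0\ge h'_+(s)$. Thus both vanish, which means that $z'(t)\to u'(s)$ as $t\to s$. It follows that $|u'(s)|\le K$ and
$$q(t)\to q_0:=u''(s)+f(s,z(s),u'(s)).$$
If $q_0>0$, then $h''\ge q_0/2$ near $s$, so $h$ is strictly convex there and cannot have a local maximum. Hence $q_0\le0$.

(ii) Apply the same argument to $-h$ and $-q$. ∎

## 3. Proof of Theorem 1

**Step 1: the envelope.** Let $Z$ consist of $\beta$ and all confined entire solutions, if there are any. Put
$$w(t)=\min_{z\in Z}z(t).$$
By Lemma 2, every member of $Z$ is a $K$-Lipschitz upper solution. By (C), the minimum is attained for each $t$. The function $w$ is $K$-Lipschitz and $\alpha\le w\le\beta$. It is $T$-periodic, because $Z$ is invariant under translation by $\pm T$.

**Step 2: half-trajectories below the envelope.** Let $\gamma(t,x)$ be the point of $[\alpha(t),w(t)]$ nearest to $x$, and let $\delta(v)$ be the point of $[-K,K]$ nearest to $v$. The function
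$$g(t,x,v)=f\big(t,\gamma(t,x),\delta(v)\big)-\arctan\big(x-\gamma(t,x)\big)$$
is continuous and bounded. Fix $c\in[\alpha(0),w(0)]$ and $b=nT$, with $n$ a positive integer. The operator
$$(\Phi_cu)(t)=c+\int_0^b\Big(\min(t,s)-\frac{ts}{b}\Big)\,g\big(s,u(s),u'(s)\big)\,ds$$
is continuous on $C^1[0,b]$. Its range is bounded in $C^2[0,b]$, hence relatively compact in $C^1[0,b]$. By Schauder's theorem it has a fixed point $u$, that is, a solution of
$$-u''=g(t,u,u'),\qquad u(0)=u(b)=c.$$

We claim that $\alpha\le u\le w$. This holds at both endpoints, by periodicity. Suppose that $u-w$ has a positive maximum at an interior point $s$. Choose $z\in Z$ with $z(s)=w(s)$. Since $z\ge w$, the function $u-z$ also has a maximum at $s$. Lemma 3(i) gives $|u'(s)|\le K$ and
$$f\big(s,w(s),u'(s)\big)\le-u''(s)=f\big(s,w(s),u'(s)\big)-\arctan\big(u(s)-w(s)\big),$$
which is impossible. In the same way, Lemma 3(ii) with $z=\alpha$ excludes a negative minimum of $u-\alpha$. This proves the claim.

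Thus $-u''=f(t,u,\delta(u'))$. By Rolle's theorem $u'$ vanishes somewhere, so Lemma 2 gives $|u'|<K$, and $u$ solves (1). Letting $n\to\infty$ and using (C), we obtain a solution $u_r$ on $[0,\infty)$ with $u_r(0)=c$ and $\alpha\le u_r\le w$. The intervals $[-nT,0]$ give $u_l$ in the same way. This is (b).

**Step 3: convergence.** Let $u$ be any solution on $[0,\infty)$ with $\alpha\le u\le w$. By Lemma 2 and (C), every subsequence of the translates $u(\cdot+nT)$ has a further subsequence converging in $C^2_{\rm loc}(\mathbb R)$ to a confined entire solution $z$. We have $z\le w$ because $u\le w$ and $w$ is $T$-periodic. We have $z\ge w$ because $z\in Z$. Hence
$$z=w.$$

Step 2 provides at least one such $u$, so $w$ is a solution. By Step 1 it is $T$-periodic and lies below every confined entire solution. This is (a).

Since $w$ is the only possible limit, the whole sequence $u(\cdot+nT)$ converges to $w$ in $C^2[0,T]$. So $u$ is asymptotic to $w$. For a solution on $(-\infty,0]$, use the translates $u(\cdot-nT)$. This is (c). ∎

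## 4. Two consequences

### Instability

The following is [8, Corollary 3.2].

**Corollary 4.** *Assume uniqueness for initial value problems. If $\alpha$ is not a solution, then $x_{\min}$ is Lyapunov unstable both in the future and in the past.*

*Proof.* Since $w\ne\alpha$, we may shift the origin of time so that $\alpha(0)<w(0)$. Take $c=\alpha(0)$ in Theorem 1. At any fixed time, the position and velocity of the solution $u_l(\cdot-nT)$ tend to those of $w$ as $n\to\infty$. At time $nT$, however, its distance from $w$ is $w(0)-\alpha(0)$. So $w$ is unstable in the future. The solutions $u_r(\cdot+nT)$ give instability in the past. ∎

### Neighboring periodic solutions

Ureña deduces the next result [8, Theorem 4.1] from his main theorem by Leray–Schauder continuation. Schauder's theorem is enough.

**Theorem 5.** *Suppose that $\alpha$ and $\beta$ are solutions, and that there is no other confined $T$-periodic solution. Then one of them, call it $x$, has the following property. For every $c\in(\alpha(0),\beta(0))$ there are confined solutions on $(-\infty,0]$ and on $[0,\infty)$ which take the value $c$ at $0$ and are asymptotic to $x$.*

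*Proof.* Put $J=(\alpha(0),\beta(0))$ and $D(y)=y'(T)-y'(0)$. A *loop at* $c\in J$ is a confined solution $y$ on $[0,T]$ with $y(0)=y(T)=c$. The derivative of its $T$-periodic extension $\hat y$ jumps by $-D(y)$ at each multiple of $T$. So $\hat y$ is a lower solution if $D(y)<0$ and an upper solution if $D(y)>0$. The case $D(y)=0$ cannot occur, since it would give a third confined $T$-periodic solution.

We claim that either every $c\in J$ has a loop with $D<0$, or every $c\in J$ has a loop with $D>0$. Otherwise, choose $c_0\in J$ having no loop with $D<0$ and $c_1\in J$ having no loop with $D>0$. Put $c_\lambda=(1-\lambda)c_0+\lambda c_1$. Define $\Phi_c$ as in Step 2, with $b=T$ and with $\beta$ in place of $w$. Let $p(r)$ be the point of $[0,1]$ nearest to $r$. The self-map
$$(\lambda,y)\longmapsto\big(p(\lambda+D(y)),\ \Phi_{c_\lambda}y\big)$$
of the closed convex set $[0,1]\times C^1[0,T]$ is continuous and has relatively compact range. By Schauder's theorem it has a fixed point $(\lambda,y)$.

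The argument of Step 2, with $z=\beta$, shows that $y$ is a loop at $c_\lambda$. The equation $\lambda=p(\lambda+D(y))$ forces $\lambda=0$ if $D(y)<0$, and $\lambda=1$ if $D(y)>0$. This contradicts the choice of $c_0$ or of $c_1$, and proves the claim.

In the first case of the claim, given $c\in J$, take a loop $y$ at $c$ with $D(y)<0$. The pair $\hat y\le\beta$ inherits [N], and the only $T$-periodic solution between $\hat y$ and $\beta$ is $\beta$. Theorem 1 for this pair gives the conclusion with $x=\beta$. In the second case, take a loop with $D(y)>0$. The mirror statement for the pair $\alpha\le\hat y$ gives the conclusion with $x=\alpha$. ∎
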